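\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{framed}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{setting}[thm]{Setting}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\rr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bQ}{\bar Q}
\newcommand{\dd}{{\rm d}}
\newcommand{\indiq}{\mathbf 1}

\begin{document}

\title[Monte-Carlo control with upper confidence bounds]{Markov decision processes: convergence of Monte-Carlo control with upper confidence bounds, for every discount factor}
\author{Claude}
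\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Monte-Carlo control (first visit or every visit) when the returns are simply averaged and each state chooses its action by the UCB rule. Consider a finite Markov decision process with noisy (e.g.\ Gaussian) rewards and no ties, whose episodes may start anywhere. We prove that almost surely, all but $O(\log k)$ of the first $k$ episodes use the optimal policy, and we find the exact asymptotics. There is no condition on the transition graph, the discount factor or the exploration constant. We also show that the algorithm may fail when the rewards are deterministic and the starting states are restricted.
\end{abstract}

\maketitle

\section{Introduction}

Monte-Carlo control is perhaps the simplest way to learn an optimal policy in a finite Markov decision process (MDP). One simulates episodes, averages the returns observed after each pair state/action, and favors the actions with the best averages in the next episodes. The difficulty is that these averages mix returns produced by all the past policies, with weights depending on the pair. Sutton-Barto \cite[page 99]{sb} single out the convergence of such methods as a fundamental open problem.

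\vip

The positive results of the literature restrict either the algorithm or the MDP. Tsitsiklis \cite{t} and Liu \cite{l} update all the pairs at the same rate, and Oliviers-Vinnicombe \cite{ov1,ov2} only need this among the actions of each state. Wang-Yuan-Shao-Ross \cite{wysr} assume that the MDP is \emph{feed forward}: optimal trajectories never return to a state. Delattre-Fournier \cite{df}, whose paper is our starting point, treat the true first visit algorithm with $\e$-greedy exploration on any MDP. They need a discount factor $\gamma<1/2$, and they point out that no rate of convergence is known. On the negative side, recent examples of Oliviers-Vinnicombe \cite{ov2} and Chen \cite{c} show how unequal update rates can trap Monte-Carlo control in a cycle.

\vip

We study the other standard way of exploring, where each state chooses its action by the upper confidence bound (UCB) rule of Auer, Cesa-Bianchi and Fischer \cite{acf}. On a tree, this is the UCT algorithm of Kocsis-Szepesv\'ari \cite{ks}, on which Monte-Carlo tree search is built. On a general graph, it is the MC-UCB algorithm of Dong-Wang-Ross \cite{dwr}. These authors obtain its convergence for feed forward MDPs, by backward induction. They conjecture that it does not converge in general, and they ask for a counter-example and for regret bounds.

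\vip

We prove that cycles and large discount factors are not an obstacle. If the rewards are noisy, if there are no ties and if the episodes may start anywhere, then the algorithm finds the optimal policy almost surely. This holds \emph{for every transition kernel, every $\gamma\in[0,1)$ and every exploration constant}. When the episodes are finite, we also cover $\gamma=1$, as well as the discounted every visit algorithm. The number of non-optimal episodes among the first $k$ ones is equivalent to an explicit multiple of $\log k$, and the estimate of the optimal value satisfies a central limit theorem.

\vip

Some assumptions are needed: we also build an MDP with deterministic rewards and restricted starting states on which the algorithm fails. The reason is that the explorations of different states become synchronized.

\vip

The proof uses no contraction. Its core is a deterministic lemma saying, roughly, that if the states only abandon actions that have disappointed them, then the value of the current policy increases outside a small set of times. The update rates are arbitrary in this lemma. Two other ingredients have known relatives. The indices of the unused actions almost decrease, like the prevailing charge in Weber's proof \cite{w} of the Gittins theorem. And the scheme that forces a few lucky episodes, then lets the drift lock an improvement in, appears in \cite{ov1,ov2}.

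\vip

Our results are asymptotic, and we give no bound on the time needed to reach the asymptotic regime. We do not know whether each of our three assumptions can be removed separately. We say nothing about $\e$-greedy exploration.

\subsection*{Plan of the paper}
The model, the algorithm and the results are in Section \ref{nmr}. Section \ref{mono} contains the deterministic lemma, and Section \ref{prel} some basic estimates. We show in Section \ref{calm} that the algorithm regularly settles on one policy, and in Section \ref{stab} that this situation lasts until a better action is tried. Section \ref{desy} deals with synchronization. The convergence is proved in Section \ref{conv} and the rates in Section \ref{rates}. Section \ref{counterex} presents the counter-example. Some classical facts are checked in Appendix \ref{app}.

\section{Notation and results}\label{nmr}

\subsection{The model}

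\begin{setting}\label{set}
Let $\cX$ be a finite set of states, with a finite non-empty set of actions $\cA_x$ for each $x\in\cX$. For $x,y\in\cX$ and $a\in\cA_x$, let $P(x,a,\cdot)$ be a probability on $\cX$, and let $S(x,a,y,\cdot)$ be a probability on $\rr$ such that $\int e^{s|z|}S(x,a,y,\dd z)<\infty$ for some $s>0$. Let $\gamma\in[0,1]$. If $\gamma=1$, we assume that the episodes are finite, in the sense below.
\end{setting}

A \emph{policy} is a map $\pi$ with $\pi(x)\in\cA_x$ for all $x$, and $\Pi$ is the set of policies. Under $\pi$, the process $(X_t)_{t\geq0}$ is a Markov chain with transition matrix $P_\pi(x,y)=P(x,\pi(x),y)$. Given this chain, the rewards $R_{t+1}$ are independent, with laws $S(X_t,\pi(X_t),X_{t+1},\cdot)$. We say that \emph{the episodes are finite} if there is a set $\triangle$ of absorbing states, with one action and null reward, which is a.s.\ reached from every state under every policy. We set
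$$
V_\pi(x)=\E_{x,\pi}\Big[\sum_{t\geq0}\gamma^tR_{t+1}\Big]\qquad\hbox{and}\qquad V^*(x)=\max_{\pi\in\Pi}V_\pi(x).
$$
Randomized or history-dependent policies do no better, see Puterman \cite{p}. There is nothing to learn at a state with one action, so we introduce
$$
\cD=\{x\in\cX:|\cA_x|\geq2\}\qquad\hbox{and}\qquad\cZ=\{(x,a):x\in\cD,\ a\in\cA_x\}.
$$

\begin{assumption}\label{noise}
For all $(x,a)\in\cZ$ and $y\in\cX$, the law $S(x,a,y,\cdot)$ has a bounded density, and its support is bounded neither from above nor from below.
\end{assumption}

This holds as soon as the rewards contain an independent Gaussian noise, however small.

\subsection{Optimal policy}
Let $r(x,a)=\sum_yP(x,a,y)\int zS(x,a,y,\dd z)$ be the mean reward and let
$$
A_\pi(x,a)=r(x,a)+\gamma\sum_{y\in\cX}P(x,a,y)V_\pi(y)-V_\pi(x).
$$
The pair $(x,a)$ is \emph{good} for $\pi$ if $A_\pi(x,a)>0$, and \emph{bad} if $A_\pi(x,a)<0$.

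\begin{assumption}\label{ties}
For all $\pi\in\Pi$ and all $(x,a)\in\cZ$ with $a\neq\pi(x)$, we have $A_\pi(x,a)\neq0$.
\end{assumption}

When $a\neq\pi(x)$, $A_\pi(x,a)$ is a linear function of $r$ in which $r(x,a)$ has coefficient $1$. Hence, whatever $P$ and $\gamma$, Assumption \ref{ties} only excludes finitely many hyperplanes of mean rewards. The next facts are classical, see Appendix \ref{app}.

\begin{lem}\label{known}
Grant Assumption \ref{ties} and let $\pi,\pi'\in\Pi$.

(i) If $\pi'$ uses no pair that is good for $\pi$, then $V_{\pi'}\leq V_\pi$, strictly at each $x$ where $\pi'(x)\neq\pi(x)$.

(ii) If $\pi'$ differs from $\pi$ only at $y$ and if $(y,\pi'(y))$ is good for $\pi$, then $V_{\pi'}\geq V_\pi$, strictly at $y$.

(iii) Exactly one policy $\pi^*$ has no good pair, and $V_{\pi^*}=V^*$. The map $\pi\mapsto V_\pi$ is injective.

(iv) If $\pi=\pi'$ outside $F\subset\cD$ and $V_\pi\leq V_{\pi'}$ on $F$, then $V_\pi\leq V_{\pi'}$ on $\cX$.
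\end{lem}

\subsection{The algorithm}
We consider the following procedure.

\begin{oframed}
\centerline{Algorithm 1 (Monte-Carlo control with upper confidence bounds)}
\vip
\noindent Fix $c>0$, a law $\mu_0$ on $\cX$ and an order on each $\cA_x$. For $k\geq0$, assume that the episodes $0,\dots,k-1$ have been built. For $(x,a)\in\cZ$, set
\begin{gather*}
N_k(x,a)=\sum_{j<k}\indiq_{\{\pi_j(x)=a\}}\chi_j(x),\qquad N_k(x)=\sum_{a\in\cA_x}N_k(x,a),\\
\bQ_k(x,a)=\frac{\sum_{j<k}\indiq_{\{\pi_j(x)=a\}}\Gamma_j(x)}{N_k(x,a)},\qquad
B_k(x,a)=c\sqrt{\frac{\log N_k(x)}{N_k(x,a)}}.
\end{gather*}
Define the index $I_k(x,a)=\bQ_k(x,a)+B_k(x,a)$, with $I_k(x,a)=\infty$ if $N_k(x,a)=0$. Let $\pi_k(x)$ be the first action maximizing $I_k(x,\cdot)$.

Build episode $k$, namely $(X^k_t,R^k_{t+1})_{t\geq0}$, using $X^k_0\sim\mu_0$ and the policy $\pi_k$. For $x\in\cD$, let $T_k(x)$ consist of the first time at which $X^k_t=x$, if any (\emph{first visit version}), or of all these times (\emph{every visit version}). Set
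$$
\chi_k(x)=|T_k(x)|\qquad\hbox{and}\qquad\Gamma_k(x)=\sum_{t\in T_k(x)}\sum_{s\geq0}\gamma^sR^k_{t+s+1}.
$$
\end{oframed}

The every visit version is only considered when the episodes are finite and $\gamma<1$. We say that $(x,a)$ is \emph{selected} at time $k$ if $\pi_k(x)=a$, and \emph{played} if moreover $\chi_k(x)\geq1$. The indices at $x$ only change when $x$ is visited, so that a selected pair remains selected until it is played.

\subsection{Main results}
Every pair is selected infinitely often, so that $\pi_k$ itself cannot converge. Here is our main result.

\begin{thm}\label{main}
Grant Assumptions \ref{noise} and \ref{ties}, and assume that $\mu_0(x)>0$ for all $x\in\cD$. Consider either version of Algorithm 1, with any $c>0$. Almost surely,
$$
|\{j<k:\pi_j\neq\pi^*\}|=O(\log k).
$$
Moreover, a.s., for all $x\in\cD$, $\lim_k\bQ_k(x,\pi^*(x))=V^*(x)$, and $\pi^*(x)$ is the only maximizer of $\bQ_k(x,\cdot)$ for all large $k$.
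\end{thm}

The rates can be computed exactly. Let $(\chi,\Gamma)$ be the outcome of one episode run with $\mu_0$ and $\pi$, and let $w_\pi(x)=\E_\pi[\chi(x)]$. For $b\neq\pi^*(x)$, let $\pi^{x,b}$ be the policy equal to $b$ at $x$ and to $\pi^*$ elsewhere, and let $\Delta(x,b)=V^*(x)-V_{\pi^{x,b}}(x)>0$.

\begin{thm}\label{rate}
Adopt the assumptions of Theorem \ref{main}.

(i) A.s., for all large $k$, $\pi_k$ differs from $\pi^*$ at one state at most.

(ii) A.s., for all $(x,b)\in\cZ$ with $b\neq\pi^*(x)$,
$$
\bQ_k(x,b)\to V_{\pi^{x,b}}(x),\qquad\frac{N_k(x,b)}{\log k}\to\frac{c^2}{\Delta(x,b)^2},
$$
and
$$
\frac{|\{j<k:\pi_j\neq\pi^*\}|}{\log k}\to\sum_{(x,b)\in\cZ,\ b\neq\pi^*(x)}\frac{c^2}{w_{\pi^{x,b}}(x)\Delta(x,b)^2}.
$$

(iii) For $x\in\cD$, $\sqrt k\,(\bQ_k(x,\pi^*(x))-V^*(x))$ is a.s.\ $O(\sqrt{\log\log k})$. It converges in law to a centered Gaussian with variance $\E_{\pi^*}[(\Gamma(x)-V^*(x)\chi(x))^2]/w_{\pi^*}(x)^2$.
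\end{thm}

Each state thus ends up behaving like an ordinary bandit; see Cowan-Katehakis \cite{ck} for almost sure asymptotics in that case. The limit of $\bQ_k(x,b)$ is not always the usual $Q^*(x,b)$, because $b$ is used again if the episode returns to $x$.

\begin{rk}
Assumptions \ref{noise} and \ref{ties} can be enforced on any MDP. To each reward following a pair $(x,a)\in\cZ$, add $s(U(x,a)+G)$, where the $U(x,a)$ are independent, uniform on $[-1,1]$ and drawn once, and where $G$ is a new standard Gaussian variable each time. Both assumptions hold for almost every $U$. The value functions move by $O(s)$ and $\Pi$ is finite. Hence for $s>0$ small enough, the policy found by Algorithm 1 is optimal for the original MDP. Ties are broken in a similar way in \cite{lwc}.
\end{rk}

Finally, Assumption \ref{noise} and the condition on $\mu_0$ cannot both be dropped.

\begin{prop}\label{ptb}
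For any $c>0$, there are an MDP with $|\cD|=3$, finite episodes and $\gamma=1$, a law $\mu_0$ and a state $x$ with $\mu_0(x)=1/2$, such that the first visit version of Algorithm 1 satisfies, with positive probability,
$$
V_{\pi_k}(x)\leq0<V^*(x)\qquad\hbox{for all }k\geq0.
$$
\end{prop}

This confirms the conjecture of \cite{dwr} for the algorithm as written above. Our example is even feed forward. There is no contradiction with \cite[Theorem 1]{dwr}, whose algorithm has an additional rule changing the action when a loop is detected.

\section{Main monotonicity result}\label{mono}

In the next lemma, think of $L(x)$ as the second largest index at $x$, and of $h_t(x)$ as the lead of the selected action. An action is abandoned when its lead vanishes, which suggests that $V(x)\leq L(x)$ before the switch and $V(x)\geq L(x)$ after it. The switch is then an improvement by Lemma \ref{known}-(iv). The point is that this survives errors that are only small in $L^1$, with a constant that does not depend on the number of switches.

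\begin{lem}\label{key}
Fix $\theta\in(0,1)$ and $L:\cD\to\rr$. There is a constant $C$ with the following property. Let $(\pi_t)_{t\in[0,T]}$ be $\Pi$-valued and piecewise constant, with finitely many jumps. Let $h:[0,T]\to[0,\infty)^\cD$ be absolutely continuous. Assume that for all $x\in\cD$, $h_t(x)=0$ at each jump time of $t\mapsto\pi_t(x)$, and that
$$
\frac{\dd}{\dd t}h_t(x)=w_t(x)\big(V_{\pi_t}(x)-L(x)\big)+e_t(x),\qquad\hbox{with}\quad w_t(x)\in[\theta,1/\theta].
$$
Then $t\mapsto V_{\pi_t}$ is non-decreasing outside a set of measure at most $C\int_0^T\|e_t\|_\infty\dd t$.
\end{lem}

\begin{proof}
Write $V_t=V_{\pi_t}$, $e(J)=\int_J\|e_t\|_\infty\dd t$ and $E=e([0,T])$. We show by induction on $n$ that the claim holds, with some constant $C_n\geq1$, when at most $n$ coordinates of $\pi$ jump. The case $n=0$ is obvious. Assume the claim for $n$. Call $t$ \emph{regular} if it is not a jump time and if $e(J)\leq|J|/(10C_n)$ for every interval $J\subset[0,T]$ containing $t$. By the Hardy-Littlewood maximal inequality, the other times have measure at most $20C_nE$.

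\vip
{\it Step 1.} If $s<t$ are regular and at most $n$ coordinates jump in $(s,t)$, then $V_s\leq V_t$.

Indeed, let $J_m=[s,s+2^{-m}(t-s)]$. By the induction hypothesis, $V$ is non-decreasing on $J_m\setminus O_m$ for some set $O_m$ with $|O_m|\leq|J_m|/10$. For $m\geq1$, we may thus pick $s_m\in J_m\setminus J_{m+1}$ outside $O_m\cup O_{m-1}$. Both $s_{m+1}<s_m$ belong to $J_m\setminus O_m$, so that $V_{s_{m+1}}\leq V_{s_m}$. Since $V_{s_m}=V_s$ for $m$ large, we get $V_s\leq V_{s_1}$. Symmetrically, there is $t_1\notin O_0$ in the second half of $[s,t]$ such that $V_{t_1}\leq V_t$. Finally, $V_{s_1}\leq V_{t_1}$.

\vip
{\it Step 2.} Assume now that the set $F$ of jumping coordinates has $n+1$ elements. Call a maximal interval of constancy of $\pi$ a \emph{kept piece} if it contains a regular time. The other pieces have total length at most $CE$. Two consecutive kept pieces are separated by a closed interval, possibly a point. Call this interval a \emph{break} if every coordinate in $F$ jumps in it. On a break $J$, each $h(x)$ with $x\in F$ vanishes somewhere, whence
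\begin{equation}\label{break}
h_t(x)\leq C|J|+e(J)\qquad\hbox{for all $t\in J$, all $x\in F$.}
\end{equation}
The breaks cut $[0,T]$ into \emph{blocks}. By Step 1, $V$ is non-decreasing along the kept pieces of each block.

\vip
{\it Step 3.} Let $\delta>0$ be smaller than all the non-zero values of $|V_\pi(x)-L(x)|$. Fix $x\in F$ and a block starting at the right end $u$ of a break $J$. In this block, the kept pieces on which $V(x)<L(x)$ come before the other kept pieces. If there are some, let $\ell$ be their total length and $v$ the end of the last one. Let $\ell'$ be the length of the non-kept pieces of the block. By \eqref{break},
$$
0\leq h_v(x)\leq C|J|+e(J)-\theta\delta\ell+C\ell'+e([u,v]).
$$
We sum over the blocks. The kept pieces that lie after some break and on which $V(x)<L(x)$ have total length at most $CE$. Reversing time, the same holds for the kept pieces that lie before some break and on which $V(x)>L(x)$.

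\vip
{\it Step 4.} Remove the pieces found in Step 3, for all $x\in F$, and the non-kept pieces. Let $s<t$ be two remaining times, other than jump times. If they lie in the same block, then $V_s\leq V_t$. Otherwise a break separates them, so that $V_s\leq L\leq V_t$ on $F$. Then $V_s\leq V_t$ by Lemma \ref{known}-(iv).
\end{proof}

\section{Preliminary estimates}\label{prel}

Until the end of Section \ref{rates}, we adopt the assumptions of Theorem \ref{main}. Times are now integers. Let $\cF_k$ be generated by the episodes $0,\dots,k-1$, and write $\PP_k,\E_k$ for conditioning on $\cF_k$. Unless otherwise stated, the constants $C$ depend only on the MDP, $\mu_0$ and $c$. We set
$$
K_0=1+\max_{\pi\in\Pi}\|V_\pi\|_\infty\qquad\hbox{and}\qquad Y_k=1+\sum_{x\in\cD}\big(\chi_k(x)+|\Gamma_k(x)|\big).
$$
We fix $\kappa\in(0,1)$ such that for each $x$, two distinct values of $\pi\mapsto V_\pi(x)$ differ by at least $5\kappa$.

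\subsection{The noise}
All we need about the episodes is the following, proved in Appendix \ref{app}.

\begin{lem}\label{epi}
There is $\theta\in(0,1)$ such that for all $k\geq0$ and $x\in\cD$,

(i) $\E_k[e^{\theta Y_k}]\leq C$, $\E_k[\chi_k(x)]=w_{\pi_k}(x)\in[\theta,1/\theta]$ and $\E_k[\Gamma_k(x)-V_{\pi_k}(x)\chi_k(x)]=0$;

(ii) given $\cF_k$ and $\chi_k$, the vector $(\Gamma_k(y))_{y:\chi_k(y)\geq1}$ and each of its coordinates have densities bounded by $C$;

(iii) for each $K>0$, there is a constant $p(K)>0$ such that for any $s\in\{-1,1\}^\cD$,
$$
\PP_k\big(\chi_k(x)\geq1\hbox{ and }s(y)\Gamma_k(y)\geq K\chi_k(y)\hbox{ for all }y\in\cD\big)\geq p(K).
$$
\end{lem}

Let $\xi_k$ be the martingale increment with coordinates $Y_k-\E_k[Y_k]$ and, for $\pi\in\Pi$ and $x\in\cD$,
$$
\indiq_{\{\pi_k=\pi\}}(\Gamma_k(x)-V_\pi(x)\chi_k(x))\qquad\hbox{and}\qquad\indiq_{\{\pi_k=\pi\}}(\chi_k(x)-w_\pi(x)).
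$$
Let $\xi(u,v)=\|\sum_{i=u}^{v-1}\xi_i\|_\infty$. We will constantly use that $\sum_{i=u}^{v-1}Y_i\leq C(v-u)+\xi(u,v)$ and that, for $\Pi'\subset\Pi$ and $|z|\leq C$,
\begin{equation}\label{master}
\sum_{u\leq i<v,\ \pi_i\in\Pi'}(\Gamma_i(x)-z\chi_i(x))=\sum_{u\leq i<v,\ \pi_i\in\Pi'}w_{\pi_i}(x)(V_{\pi_i}(x)-z)+O(\xi(u,v)).
\end{equation}
For some small $\e>0$, we also set
$$
\Xi_j=\sup\{\xi(u,v)-\e(v-j):j\leq u\leq v\}.
$$
The value of $\e$ is fixed in the proof of Lemma \ref{stable}. The constants may depend on $\e$, except those in front of $\e$. For $\lambda>0$ small and any coordinate $\zeta$ of $\pm\xi$, the process $\exp(\lambda\sum_{i=j}^{v-1}(\zeta_i-\e/2))$ is a supermartingale in $v$, by Lemma \ref{epi}-(i). Since $\xi(u,v)\leq\xi(j,u)+\xi(j,v)$, this gives
\begin{equation}\label{tail}
\PP_j(\Xi_j\geq z)\leq Ce^{-z/C}\qquad\hbox{for all }z\geq0.
\end{equation}

Let $\Omega_k$ be the event that for all $j\geq k$ and $(x,a)\in\cZ$, we have $N_j(x,a)\geq1$ and
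$$
\xi(0,j)\leq j^{2/3},\quad Y_j+\Xi_j\leq C\log j,\quad j/C\leq N_j(x)\leq Cj,\quad|\bQ_j(x,a)|\leq K_0,
$$
where $C$ is large enough.

\begin{lem}\label{reg}
A.s., every pair is played infinitely often, $\Omega_k$ holds for all large $k$, and for all $x\in\cD$ and all large $k$, there is $j\in[k/2,k]$ such that $\max_aI_j(x,a)\leq K_0$.
\end{lem}

\begin{proof}
The first three displayed bounds hold eventually, by the martingale strong law, \eqref{tail} and the Borel-Cantelli lemma. The successive episodes run with a given policy are i.i.d. Hence if $(x,a)$ is selected infinitely often, then $N_k(x,a)$ is eventually at least $\theta/2$ times its number of selections, and
\begin{equation}\label{hull}
\hbox{the distance from $\bQ_k(x,a)$ to the convex hull of $\{V_\pi(x):\pi(x)=a\}$ tends to $0$.}
\end{equation}
Some action is selected at $x$ at least $k/(2|\cA_x|)$ times in $[k/2,k]$. At the last of these times, its bonus is $o(1)$, and its index, which is the largest one, is at most $K_0$. A pair played finitely often would have an index tending to infinity, which is thus impossible. The bound on $\bQ_j$ follows from \eqref{hull}.
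\end{proof}

\begin{lem}\label{levy}
Let $U_k\in\cF_k$, let $(U_k')$ be a non-increasing sequence of events and let $p>0$. Assume that for all large $k$, $\PP_k(U'_k\cup\Omega_k^c)\geq p$ on $U_k$. Then a.s., if infinitely many $U_k$ occur, all the $U'_k$ occur.
\end{lem}

\begin{proof}
For fixed $n$, we then have $\PP_k(U'_n\cup\Omega_n^c)\geq p$ infinitely often, so that $U'_n\cup\Omega_n^c$ occurs by L\'evy's $0$-$1$ law. Take $n$ large.
\end{proof}

\subsection{The indices}
We fix $x\in\cD$, and omit it from the notation when there is no ambiguity. Assume that the counts involved are positive and that $N_j(x)\geq3$. If $b\neq\pi_j(x)$, then
\begin{equation}\label{idle}
I_{j+1}(b)-I_j(b)=\frac{c}{\sqrt{N_j(b)}}\Big(\sqrt{\log N_{j+1}(x)}-\sqrt{\log N_j(x)}\Big)\geq0.
\end{equation}
If $a=\pi_j(x)$, then
$$
N_{j+1}(a)I_{j+1}(a)-N_j(a)I_j(a)=\Gamma_j+\beta_j,\qquad\hbox{with}\quad0\leq\beta_j\leq\chi_jB_j(a).
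$$
Here $\beta_j$ is the increment of $c\sqrt{N_j(a)\log N_j(x)}$, and the bound follows from the concavity of $u\mapsto\sqrt{(N_j(a)+u)\log(N_j(x)+u)}$. We define the \emph{lead} of $a$ over $b$ by
$$
H_j(a,b)=N_j(a)\big(I_j(a)-I_j(b)\big).
$$

We now work on $\Omega_k$, with $j\geq k$ large. Then \eqref{idle} is at most $C\chi_j/(j\sqrt{N_j(b)\log j})$, and thus at most $d_j:=CY_j/(j\sqrt{\log j})$. In particular, the second largest index $L_j$ at $x$ satisfies
\begin{equation}\label{second}
L_{j+1}\leq\max_{b\neq\pi_j(x)}I_{j+1}(b)\leq L_j+d_j.
\end{equation}
For $a\neq b$, write $\delta H=H_{j+1}(a,b)-H_j(a,b)$. Direct computations give
\begin{align}
\Gamma_j-\chi_j\Big(I_j(b)+\frac C{\sqrt{\log j}}\Big)\leq\delta H&\leq\Gamma_j+\beta_j-\chi_jI_j(b)&&\hbox{if }\pi_j(x)=a,\label{H1}\\
-C\chi_j\leq\delta H&\leq C\chi_j/\sqrt j&&\hbox{if }\pi_j(x)\notin\{a,b\}.\label{H2}
\end{align}
The upper bound in \eqref{H1} does not use $\Omega_k$. Next, if $\pi_j(x)\neq a$, $N_j(b)\geq j/C$ and $|I_j(b)|\leq C$, then
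\begin{equation}\label{H3}
\hbox{$I(a)-I(b)$ increases by at most $CY_j/j$, so that $\delta H\leq CN_j(a)Y_j/j$.}
\end{equation}
Finally, if $\pi_j(x)=a$, then $B_j(a)\leq I_j(b)+H_j(a,b)+K_0$. By \eqref{H1}, when $a$ is played,
\begin{equation}\label{kill}
H_j(a,b)\leq M\quad\hbox{and}\quad\Gamma_j\leq-(2M+K_0+1)\chi_j\qquad\hbox{imply}\qquad H_{j+1}(a,b)\leq-1.
\end{equation}

\section{Existence of calm times}\label{calm}

Fix $\pi\in\Pi$ and $\eta>0$. At time $j$, we say that $x\in\cD$ is
\vip
\noindent$\bullet$ \emph{$\eta$-settled} if $|I_j(x,\pi(x))-V_\pi(x)|\leq\eta$ and $N_j(x,b)\leq\eta j$ for all $b\neq\pi(x)$;

\noindent$\bullet$ \emph{$\eta$-rising} if $I_j(x,b)\leq V_\pi(x)-5\kappa+\eta$ and $H_j(\pi(x),b)\geq1/\eta$ for all $b\neq\pi(x)$.
\vip
\noindent The second situation arises just after an improvement. The time $j$ is \emph{$(\pi,\eta)$-calm} if $\pi_j=\pi$ and each $x\in\cD$ is $\eta$-settled or $\eta$-rising. These conditions get weaker as $\eta$ increases. Let $\cC_\pi$ be the event that for all $\eta>0$, there are infinitely many $(\pi,\eta)$-calm times.

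\begin{prop}\label{start}
Almost surely, $\cC_\pi$ occurs for some $\pi\in\Pi$.
\end{prop}

\begin{proof}
Fix a large integer $q$ and set $M=q^{|\Pi|}$. We argue pathwise, using only countably many strong laws.

\vip
{\it Step 1.} Fix $x\in\cD$. With $a=\pi_k(x)$, set
\begin{gather*}
L_k^+=\max_{b\neq a}I_{k+1}(b)\in[L_k,L_k+d_k],\qquad o_k=(L_k^+-I_{k+1}(a))_+,\\
h_k=N_k(a)(I_k(a)-L_k),\qquad h_k^+=N_{k+1}(a)(I_{k+1}(a)-L_k^+).
\end{gather*}
Then
\begin{equation}\label{hplus}
h_k^+=h_k+\Gamma_k-\chi_kL_k+\beta_k-N_{k+1}(a)(L_k^+-L_k).
\end{equation}
If $\pi_{k+1}(x)=a$, then $h_{k+1}=h_k^+$. Otherwise we say that $x$ \emph{switches}, and $|h_k^+|+h_{k+1}\leq Cko_k$. In both cases, $|L_{k+1}-L_k|\leq d_k+o_k$.

\vip
{\it Step 2.} We find windows where the $o_k$ are negligible. The sum $\Lambda_k=\sum_{b\neq\pi_k(x)}I_k(b)$ satisfies
$$
\Lambda_{k+1}\leq\Lambda_k+|\cA_x|d_k-o_k.
$$
For each fixed $m$, $\sum_{n\leq k<M^mn}d_k\to0$ as $n\to\infty$. By Lemma \ref{reg} and \eqref{second}, $|L_k|\leq K_0+1$ and $|\Lambda_k|\leq C$ for $k$ large. Hence $\limsup_n\sum_{n\leq k<M^mn}\sum_xo_k(x)\leq C$, with $C$ independent of $m$. We can thus find a sequence of integers $n\to\infty$ along which
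$$
\sum_{n\leq k<Mn}\sum_{x\in\cD}o_k(x)\to0.
$$
Extracting a subsequence, there is $L:\cD\to\rr$ such that $\sup_{n\leq k\leq Mn}\|L_k-L\|_\infty\to0$. All the limits below are taken along this sequence.

\vip
{\it Step 3.} There are $o(n)$ switches in $[n,Mn)$. Indeed, fix a rational $\delta>0$. By Steps 1 and 2, only $o(n)$ switches satisfy $|h_k^+|>\delta$. Next, $h_k^+-\Gamma_k$ is determined by $\cF_k$ and $\chi_k$, see \eqref{hplus}. Thus $\PP_k(\chi_k\geq1,|h_k^+|\leq\delta)\leq C\delta$ by Lemma \ref{epi}-(ii). By the martingale strong law, there are at most $C\delta Mn+o(n)$ other switches. Let $\delta\to0$.

\vip
{\it Step 4.} Cut $[n,Mn)$ into maximal \emph{runs} $[u,v)$ on which the policy is constant. We claim that $\sum_{\rm runs}\xi(u,v)=o(n)$. For any integer $m$, this sum is at most
$$
\sum_{i<Mn/m}\xi(im,(i+1)m)+\sum_{k\in J}\|\xi_k\|_\infty,
$$
where $J$ is the set of times in $[n,Mn)$ within distance $m$ of the end of a run. The first term is at most $CMn/\sqrt m+o(n)$ by the martingale strong law. The second one is $o(n)$ by the Cauchy-Schwarz inequality, since $|J|=o(n)$ and $\sum_{k<Mn}\|\xi_k\|_\infty^2=O(n)$. Let $m\to\infty$.

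\vip
{\it Step 5.} At each end $u$ of a run, set $\tilde h_u(x)=0$ if $\pi_u(x)\neq\pi_{u-1}(x)$ and $u>n$, and $\tilde h_u(x)=h_u(x)$ otherwise. Interpolate linearly, and set $\pi_t=\pi_{\lfloor t\rfloor}$ and $w_t=w_{\pi_t}$. By \eqref{hplus} and \eqref{master}, Lemma \ref{key} applies to $\tilde h$ on $[n,Mn]$, with $\int\|e_t\|_\infty\dd t$ bounded by
$$
C\sum_{\rm runs}\xi(u,v)+C\sum_{n\leq k<Mn}\Big(Y_k\|L_k-L\|_\infty+kd_k+\sum_{x\in\cD}\big(ko_k(x)+\beta_k(x)\big)\Big).
$$
This is $o(n)$, since $\sum_{k<Mn}\beta_k=O(\sqrt{n\log n})$. Hence $V_{\pi_t}$ is non-decreasing outside a set of measure $o(n)$.

By Lemma \ref{known}-(iii), the policy changes at most $|\Pi|-1$ times outside this set. Thus in one of the $|\Pi|$ windows $[nq^i,nq^{i+1})$, some policy $\pi$ is used at all times but $o(n)$. Let $k$ be the last time of this window with $\pi_k=\pi$. At most $2k/q$ of the first $k$ episodes use another policy. By \eqref{master}, all the states are $(C/q)$-settled at time $k$. As $q$ is arbitrary and $\Pi$ is finite, the proof is complete.
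\end{proof}

\section{Stability of calm times}\label{stab}

We fix $\pi\in\Pi$ and a time $k$. The words good, bad, settled and rising refer to $\pi$. We set $W=V_\pi$, $Z(u,v)=|\{i\in[u,v):\pi_i\neq\pi\}|$ and
$$
\sigma=\inf\{j\geq k:I_j(y,a)\geq I_j(y,\pi(y))\hbox{ for some good pair }(y,a)\}.
$$
No good pair is selected in $[k,\sigma)$. By Lemma \ref{known}-(i), for $i\in[k,\sigma)$,
\begin{equation}\label{below}
V_{\pi_i}\leq W,\qquad\hbox{and}\qquad V_{\pi_i}(x)\leq W(x)-5\kappa\quad\hbox{if }\pi_i(x)\neq\pi(x).
\end{equation}

A bad action with a large bonus may be played many times in a row. The next two definitions deal with this. A time $j\geq k$ is \emph{critical} if some bad pair $(x,b)$ has been played in $[k,j)$ and satisfies
\begin{equation}\label{crit}
N_j(x,b)\leq\log^2j\qquad\hbox{and}\qquad|I_j(x,b)-I_j(x,\pi(x))|\leq(\log^3j)/j.
\end{equation}
An episode $j\geq k$ is \emph{fresh} if it selects a pair $(x,b)$, with $b\neq\pi(x)$, that has not been played in $[k,j)$. Let $E_k$ be the event that each fresh episode $j$ plays the first such pair (for some fixed order) and satisfies $\Gamma_j(y)\leq-(K_0+3)\chi_j(y)$ for all $y\in\cD$. No fresh episode can follow $|\cZ|$ successful ones. Hence Lemma \ref{epi}-(iii) gives
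$$
\PP_k(E_k)\geq p_0:=p(K_0+3)^{|\cZ|}.
$$
By \eqref{tail}, there is $z_0$ such that $E_k'=E_k\cap\{\Xi_k\leq z_0\}$ satisfies $\PP_k(E'_k)\geq3p_0/4$.

\begin{lem}\label{stable}
There are $\e>0$ and $C_0\geq2$ such that, for $\eta$ small enough and then $k$ large enough, the following holds on $\{k\hbox{ is }(\pi,\eta)\hbox{-calm}\}\cap E_k'\cap\Omega_k$, for all finite $j\in[k,\sigma]$.

(i) Each $x\in\cD$ is $C_0\eta$-settled or $C_0\eta$-rising at time $j$.

(ii) $Z(k,j)\leq C(\eta k+j^{2/3})$.

(iii) If $\pi_j=\pi$ and $j+\ell\leq\sigma$, then $Z(j,j+\ell)\leq\ell/2+C(1+\Xi_j)+C\log(j+\ell)$. The last term can be omitted if $\ell\leq\log^2j$ and $j$ is not critical.
\end{lem}

\begin{proof}
Let $\rho$ be the minimum of $\sigma$ and of the first time $j\geq k$ at which a pair $(x,b)$ with $b\neq\pi(x)$ is selected with $I_j(x,b)<W(x)-\kappa$. We prove the claims up to time $\rho$, and then that $\rho=\sigma$.

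\vip
{\it Step 1.} Let $j\leq\rho$, let $(x,b)$ be bad and selected $m+1$ times in $[k,j)$, and let $i$ be the last of these times. By \eqref{master} and \eqref{below},
$$
0\leq N_i(b)\big(I_i(b)-W(x)+\kappa\big)\leq N_k(b)\big(I_k(b)-W(x)+\kappa\big)-4\kappa\theta m+Cj^{2/3}.
$$
The first term on the right is at most $C\eta k$ if $x$ is settled at time $k$, since $I_k(b)\leq I_k(\pi(x))$. It is negative if $x$ is rising. This proves (ii) for $j\leq\rho$.

Consequently, the quantities $N_j(b)$ for $b\neq\pi(x)$ and $N_j(\pi(x))(\bQ_j(\pi(x))-W(x))$ differ from their values at time $k$ by at most $C\eta j$. These values are $O(\eta k)$ if $x$ is settled at time $k$, and $O(k)$ in any case. Hence, for a suitable $C_0$:

\noindent$\bullet$ if $x$ is $\eta$-settled at time $k$, it is $C_0\eta$-settled on $[k,\rho]$;

\noindent$\bullet$ if $x$ is $\eta$-rising at time $k$, it is $C_0\eta$-settled on $[k/\eta,\rho]$.

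In the second case, an index that is not played increases by $o(1)$ during $[k,2k/\eta]$, see \eqref{idle}. By definition of $\rho$, it follows that $\pi(x)$ is selected throughout $[k,\rho\wedge(2k/\eta))$ and that
\begin{equation}\label{low}
I_j(x,b)\leq W(x)-5\kappa+2\eta\qquad\hbox{for }b\neq\pi(x)\hbox{ and }k\leq j\leq\rho\wedge(2k/\eta).
\end{equation}

{\it Step 2.} Let $\pi_j=\pi$ and $j+\ell\leq\rho$. Let $(x,b)$ be bad and selected $m+1$ times in $[j,j+\ell)$, the last time being $v$. Set $u=j$ if $x$ is settled at time $k$, and $u=j\vee\lceil k/\eta\rceil$ otherwise. By Step 1, $b$ is not selected in $[j,u]$, $H_u(b,\pi(x))\leq0$, and $x$ is $C_0\eta$-settled on $[u,\rho]$.

Say that $b$ is \emph{light} at time $i$ if $B_i(b)>\kappa$, which implies $N_{i+1}(b)\leq C\log i$. Let $\beta$ be the sum of the $\beta_i$ over the times $i\in[u,v)$ at which $b$ is selected and light. Telescoping gives $\beta\leq C\log(j+\ell)$. At the other selections, $\beta_i\leq\kappa\chi_i$. By \eqref{H1} and \eqref{H3}, then \eqref{master} and \eqref{below},
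\begin{align*}
0\leq H_v(b,\pi(x))&\leq\sum_{u\leq i<v,\ \pi_i(x)=b}\big(\Gamma_i-(W(x)-2\kappa)\chi_i\big)+\beta+C\eta\sum_{u\leq i<v}Y_i\\
&\leq-3\kappa\theta m+\beta+C\Xi_j+C(\e+\eta)\ell.
\end{align*}
Summing over the bad pairs, we get
\begin{equation}\label{local}
Z(j,j+\ell)\leq C(\e+\eta)\ell+C(1+\Xi_j)+C\log(j+\ell).
\end{equation}

{\it Step 3.} We show that the last term of \eqref{local} can be omitted if $\ell\leq\log^2j$ and $j$ is not critical. It only comes from the pairs $(x,b)$ that are selected and light at some time of $[j,j+\ell)$. It suffices to check that such a pair is selected at most $|\cZ|$ times in this interval.

We have $N_j(b)\leq C\log j$, and $u=j$ by Step 1, since $j+\ell\leq2j$. Moreover, $\sum_{j\leq i<j+\ell}Y_i\leq C\log^2j$. Using \eqref{H3} up to the first selection of $b$, we find
$$
0\leq I_j(\pi(x))-I_j(b)\leq C(\log^2j)/j.
$$
Thus \eqref{crit} holds. Since $j$ is not critical, $(x,b)$ has not been played in $[k,j)$. All its selections up to its first play are therefore fresh episodes, and there are at most $|\cZ|$ of them. At this first play, $H(b,\pi(x))\leq1$ by \eqref{H3}. Just after it, $H(b,\pi(x))\leq-1$ by \eqref{kill} and the definition of $E_k$, while still $N(b)\leq C\log j$. By \eqref{H3} again, this lead remains negative until time $j+\ell$.

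\vip
{\it Step 4.} The time $k$ is not critical, and $\log(k+\ell)\leq\eta\ell$ when $\ell>\log^2k$. Hence $Z(k,k+\ell)\leq C(\e+\eta)\ell+C(1+z_0)$ whenever $k+\ell\leq\rho$. Let $x$ be rising at time $k$, let $b\neq\pi(x)$ and $k+\ell\leq\rho\wedge(2k/\eta)$. By \eqref{H1}, \eqref{low} and \eqref{master},
\begin{align*}
H_{k+\ell}(\pi(x),b)&\geq\frac1\eta+\sum_{k\leq i<k+\ell}\big(\Gamma_i-(W(x)-4\kappa)\chi_i\big)\\
&\geq\frac1\eta+4\kappa\theta\ell-CZ(k,k+\ell)-C(z_0+\e\ell)\\
&\geq\frac1\eta-C(1+z_0)+\big(4\kappa\theta-C(\e+\eta)\big)\ell.
\end{align*}
We now fix $\e$ such that $C\e\leq\min\{\kappa\theta,1/4\}$, here and in \eqref{local}. This fixes $z_0$. For $\eta$ small, the above lead is at least $1/(2\eta)$, so that $x$ is $2\eta$-rising on $[k,\rho\wedge(2k/\eta)]$. We have proved (i) and (iii) up to time $\rho$.

If $\rho<\infty$, each state is settled or rising at time $\rho$. A rising state selects $\pi(x)$, and at a settled state the largest index is at least $W(x)-C_0\eta\geq W(x)-\kappa$. Hence $\rho=\sigma$.
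\end{proof}

\section{Two estimates against synchronization}\label{desy}

A good action may look poor if it is only tried while a bad action is being tried elsewhere. The two lemmas below exclude this. We keep $\pi$ and $W=V_\pi$ fixed. The first lemma says that a good action cannot remain for long on the verge of being tried.

\begin{lem}\label{occ}
Let $(y,a)$ be good and let $D_j=H_j(\pi(y),a)$, computed at $y$. For each $\lambda>0$, there are $\eta_\lambda\in(0,\kappa)$ and $C_\lambda$ such that the following holds, even if the policies $\pi_j$ are chosen by an arbitrary adapted rule. Let $\tau\leq\tau'$ be stopping times such that for all $j\in[\tau,\tau')$,
\begin{equation}\label{cond}
\left\{\begin{array}{c}
\pi_j\hbox{ uses no good pair},\qquad1\leq N_j(y,a)<N_j(y,\pi(y)),\\[3pt]
D_j\geq0,\qquad I_j(y,a)\geq W(y)-\eta_\lambda,\qquad B_j(y,\pi(y))\leq\eta_\lambda.
\end{array}\right.
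\end{equation}
Then $\E[\sum_{\tau\leq j<\tau'}e^{-\lambda D_j}\indiq_{\{\pi_j=\pi\}}\,|\,\cF_\tau]\leq C_\lambda$.
\end{lem}

\begin{proof}
Under any policy $\pi'$, the variable $U=\Gamma(y)-V_{\pi'}(y)\chi(y)$ is centered and not constant, so that $\E_{\pi'}[e^{-\lambda U}]\in(1,\infty]$. By monotone convergence, there are $K,\eta_\lambda,\delta>0$ such that for all $\pi'$,
$$
\E_{\pi'}[e^{-\lambda U'}]\geq1+\delta,\qquad\hbox{where}\quad U'=\max\{U+2\eta_\lambda\chi(y),-K\}.
$$
Let $j\in[\tau,\tau')$. If $\pi_j(y)=\pi(y)$, then $D_{j+1}\leq D_j+U'_j$ by \eqref{H1}, since $V_{\pi_j}\leq W$. Otherwise $\pi_j(y)\notin\{\pi(y),a\}$, and $D_{j+1}\leq D_j$ by \eqref{idle}. The bounded process $F_j=\min\{e^{-\lambda D_j},e^{\lambda K}\}$ therefore satisfies
$$
\E_j[F_{j+1}]-F_j\geq\delta e^{-\lambda D_j}\indiq_{\{\pi_j=\pi\}}.
$$
Summing over $j$ gives the result with $C_\lambda=e^{\lambda K}/\delta$.
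\end{proof}

The second lemma uses that the last return of an abandoned action has no influence until this action is selected again. The time at which this happens is thus spread out.

Fix $(x,b)\in\cZ$ with $b\neq\pi(x)$, and integers $k\geq0$ and $m\geq1$. Let $i$ be the $m$-th episode, from time $k$ on, in which $(x,b)$ is played. The \emph{truncated algorithm} coincides with Algorithm 1 up to episode $i$ included, and then maximizes the index at $x$ over $\cA_x\setminus\{b\}$ only. It still computes $I_j(x,b)$. We run both algorithms with the same episodes until Algorithm 1 selects $(x,b)$ again.

\begin{lem}\label{hidden}
Consider the truncated algorithm, and let $n\geq k$ be larger than some constant. Let $\cT\subset[n,2n)\cap(i,\infty)$ be a random set determined by the policies, the counts, and the averages of the pairs other than $(x,b)$. If $\E[|\cT|\,|\,\cF_{i+1}]\leq\sqrt n$, then
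$$
\PP_k\big(\hbox{\eqref{crit} holds for some }j\in\cT\big)\leq n^{-2/5}.
$$
\end{lem}

\begin{proof}
By Lemma \ref{epi}-(i), $\PP_k(i<2n,Y_i>\log^2n)\leq Cne^{-\theta\log^2n}$, so we may assume that $Y_i\leq\log^2n$. Condition on $i$, $\cF_i$ and $\chi_i$. Write $g=\Gamma_i(x)$, and let $g'$ list the $\Gamma_i(y)$ at the other visited states. By Lemma \ref{epi}-(ii), $(g,g')$ has a density bounded by $C$.

Given $(g,g')$, the law of the future policies, counts and averages other than $\bQ(x,b)$ depends only on $g'$. Fix $g'$ and this future. For each $j\in\cT$, the index $I_j(x,b)$ is an affine function of $g$ with slope $1/N_j(x,b)$. Hence \eqref{crit} confines $g$ to an interval of length at most $2\log^5(2n)/n$. We integrate in $g$, then over the future, then in $g'$. This gives the bound $C(\log n)^{2|\cD|+5}n^{-1/2}$.
\end{proof}

\section{Convergence of Algorithm 1}\label{conv}

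\begin{prop}\label{improve}
Let $\pi\neq\pi^*$. Almost surely on $\cC_\pi$, the event $\cC_{\pi'}$ occurs for some $\pi'\neq\pi$ with $V_{\pi'}\geq V_\pi$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{stab}. Fix $\eta$ small and set $\eta'=C_0\eta$. For $M$ to be chosen, call a time $j$ \emph{ready} if it is $(\pi,\eta')$-calm and if, for some good pair $(y,a)$, the state $y$ is $\eta'$-settled and $D_j=H_j(\pi(y),a)\leq M$. We show in Steps 1 and 2 that a.s.\ on $\cC_\pi$, there are infinitely many ready times.

\vip
{\it Step 1.} Fix $k$ large and $\lambda>0$, and assume that $2\eta'\leq\eta_\lambda$. For each good pair $(y,a)$, let $\tau$ be the first $j\geq k$ such that $I_j(y,a)\geq W(y)-\eta_\lambda$, and let $\tau'$ be the first $j\geq\tau$ at which \eqref{cond} fails.

We work on the event of Lemma \ref{stable}. Since $\pi$ has a good pair, $\sigma<\infty$ a.s.\ by Lemma \ref{reg}. Let $(y,a)$ be a good pair with $D_\sigma\leq0$. Then $y$ is not rising at time $\sigma$, so it is settled, and $I_\sigma(y,a)\geq W(y)-\eta'$. Let $j$ be the last time in $[k,\sigma]$ with $\pi_j=\pi$. It is $(\pi,\eta')$-calm. If $j=\sigma$, it is ready.

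Assume now that $\ell=\sigma-j\geq1$. Then $Z(j,\sigma)=\ell-1$, and Lemma \ref{stable}-(iii) gives $\ell\leq C\log j$. It gives $\ell\leq C(1+\Xi_j)$ if $j$ is not critical.

By \eqref{idle}, $I_j(y,a)\geq W(y)-2\eta'$, so that $\tau\leq j$. The index $I(y,a)$ is non-decreasing on $[k,\sigma]$. Hence $y$ is not rising on $[\tau,\sigma]$, so it is settled there, and \eqref{cond} holds on $[\tau,\sigma)$. Thus $j\in[\tau,\tau')$. By \eqref{H1} and \eqref{H2},
$$
D_j\leq D_j-D_\sigma\leq C\sum_{j\leq i<\sigma}Y_i\leq C(\ell+\Xi_j).
$$
We conclude that, for some constant $C_1$ not depending on $\lambda,\eta,M$, either $j$ is ready or one of the following events occurs.
\vip
\noindent$F_1$: for some good pair and some $j\in[\tau,\tau')$, we have $\pi_j=\pi$ and $M<D_j\leq C_1(1+\Xi_j)$.

\noindent$F_2$: for some good pair and some critical $j\in[\tau,\tau')$, we have $\pi_j=\pi$ and $D_j\leq C_1\log j$.

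\vip
{\it Step 2.} Using \eqref{tail}, we choose $\lambda\leq1/(4C_1)$ such that $\PP_j(C_1(1+\Xi_j)\geq z)\leq Ce^{-2\lambda z}$ for all $z\geq0$. By Lemma \ref{occ}, $\PP_k(F_1)\leq CC_\lambda e^{-\lambda M}$. We choose $M$ such that this is at most $p_0/4$.

On $F_2$, let $n=2^rk$ be such that $j\in[n,2n)$, and let $(x,b)$ be a pair that makes $j$ critical. Let $i$ be its last play before $j$. This is its $m$-th play from time $k$ on, for some $m\leq\log^2(2n)$. Since $\pi_j=\pi$, the pair is not selected in $(i,j]$. Hence Algorithm 1 and the truncated algorithm agree up to time $j$.

For the truncated algorithm, let $\cT$ be the set of times $j\in[n,2n)\cap[\tau,\tau')$ such that $j>i$, $\pi_j=\pi$ and $D_j\leq C_1\log j$. This set does not involve $\bQ(x,b)$. By Lemma \ref{occ}, applied from time $\tau\vee(i+1)$,
$$
\E[|\cT|\,|\,\cF_{i+1}]\leq C_\lambda(2n)^{\lambda C_1}\leq\sqrt n.
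$$
Lemma \ref{hidden} and a union bound over $r$, $m$ and the two pairs give
$$
\PP_k(F_2)\leq C\sum_{r\geq0}(2^rk)^{-2/5}\log^2(2^{r+1}k),
$$
which is at most $p_0/4$ for $k$ large.

Recall that $\PP_k(E'_k)\geq3p_0/4$. If $k$ is $(\pi,\eta)$-calm, then with $\PP_k$-probability at least $p_0/4$, either $\Omega_k$ fails or there is a ready time $j\geq k$. By Lemma \ref{levy}, there are infinitely many ready times a.s.\ on $\cC_\pi$.

\vip
{\it Step 3.} Let $j$ be a large ready time, with good pair $(y,a)$. Let $\pi'$ be equal to $a$ at $y$ and to $\pi$ elsewhere. Set $K=2M+K_0+3+1/\eta'$. We prescribe the next episodes as follows.

\vip
\noindent(a) As long as $a$ is not selected at $y$, the episode visits $y$, with $\Gamma(y)\leq-K\chi(y)$ and $\Gamma(x)\geq K\chi(x)$ for all $x\neq y$.

\noindent(b) Then, for each state of $\cD$ in turn, one episode visits this state, with $\Gamma(x)\geq K\chi(x)$ for all $x$.
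\vip

We work on $\Omega_j$. For $b\neq a$ at $y$, we have $H_j(b,a)\leq D_j\leq M$, because $\pi(y)$ has the largest index and the largest count. During (a), this lead increases by $o(1)$ per episode when $b$ is not played, by \eqref{H2}. It falls below $-1$ when $b$ is played, by \eqref{kill}. Hence each $b\neq a$ is played at most once, and (a) lasts less than $|\cA_y|$ episodes. At the end of (a), the largest index at $y$ is that of $a$, which is at most $W(y)+\eta'+o(1)$.

Consider now a state $x\neq y$ during (a) and (b), or $x=y$ during (b). As long as they are not played, the actions $b\neq\pi'(x)$ have indices at most $W(x)+2\eta'\leq K_0$. By \eqref{H1}, each episode visiting $x$ increases $H(\pi'(x),b)$ by at least $1/\eta'$, so that $\pi'(x)$ remains selected. At the end $j'$ of (b), we thus have $\pi_{j'}=\pi'$ and, for all $x\in\cD$ and $b\neq\pi'(x)$,
$$
I_{j'}(x,b)\leq W(x)+2\eta'\qquad\hbox{and}\qquad H_{j'}(\pi'(x),b)\geq1/\eta'.
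$$
By Lemma \ref{known}-(ii), there are two cases for each $x$. If $V_{\pi'}(x)\geq W(x)+5\kappa$, then $x$ is $2\eta'$-rising for $\pi'$ at time $j'$. Otherwise $V_{\pi'}(x)=W(x)$ and $x\neq y$. Then $x$ keeps the status it had at time $j$, with $2\eta'$ in place of $\eta'$. Indeed, the indices of the actions $b\neq\pi(x)$ have moved by $o(1)$, and so has that of $\pi(x)$ if $x$ was settled. Hence $j'$ is $(\pi',2\eta')$-calm.

By Lemma \ref{epi}-(iii), the prescription is followed during at most $|\cZ|+|\cD|$ episodes with $\PP_j$-probability at least $p(K)^{|\cZ|+|\cD|}$. By Lemma \ref{levy}, a.s.\ on $\cC_\pi$, there are infinitely many $(\pi',2\eta')$-calm times for some $\pi'$ as above. We let $\eta\to0$ along a sequence and use that $\Pi$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{start} and \ref{improve} and Lemma \ref{known}-(iii), $\cC_{\pi^*}$ occurs a.s. We apply Lemma \ref{stable} with $\pi=\pi^*$, for which $\sigma=\infty$. Its point (ii), the bound $\PP_k(E'_k)\geq3p_0/4$ and Lemma \ref{levy} show that a.s., $Z(0,k)=o(k)$. By \eqref{master}, for all $x\in\cD$, we have $N_k(x,\pi^*(x))\geq k/C$ for $k$ large, and
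\begin{equation}\label{lim}
\lim_k\bQ_k(x,\pi^*(x))=\lim_kI_k(x,\pi^*(x))=V^*(x).
\end{equation}
For $b\neq\pi^*(x)$, \eqref{hull} and Lemma \ref{known}-(i) give $\limsup_k\bQ_k(x,b)\leq V^*(x)-5\kappa$. Hence $\pi^*(x)$ is eventually the only maximizer of $\bQ_k(x,\cdot)$. Moreover, for $k$ large, $b$ can only be selected if $B_k(x,b)\geq4\kappa$. Thus $N_k(x,b)=O(\log k)$, and the same holds for the number of selections of $(x,b)$.
\end{proof}

\section{Rates of convergence}\label{rates}

\begin{proof}[Proof of Theorem \ref{rate}]
By Theorem \ref{main}, the last time $j'<j$ with $\pi_{j'}=\pi^*$ satisfies $j-j'=O(\log j)$ a.s.

\vip
(i) Assume that at some large time, two non-optimal pairs are selected. Let $(x,b)$ be the one whose current sequence of consecutive selections began last, say at time $j$. Then $\pi_j$ differs from $\pi^*$ at some state other than $x$. As $b$ is selected at time $j$ but not at time $j-1$, \eqref{second} gives
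$$
I_j(x,\pi^*(x))\leq I_j(x,b)\leq L_{j-1}(x)+d_{j-1}\leq I_{j'}(x,\pi^*(x))+\sum_{j'\leq u<j}d_u.
$$
The right-hand side is $I_j(x,\pi^*(x))+O((\log^2j)/j)$. Hence \eqref{crit} holds with $\pi=\pi^*$.

Let $n=2^r$ be such that $j\in[n,2n)$. Let $i$ be the last play of $(x,b)$ before $j$. It is its $m$-th play, with $m\leq\log^2(2n)$. The pair is not selected in $(i,j)$, so that the truncated algorithm has the same indices as Algorithm 1 up to time $j$. For the truncated algorithm, let $\cT$ consist of the first $\lfloor\sqrt n\rfloor$ times of $[n,2n)\cap(i,\infty)$ at which the policy differs from $\pi^*$ outside $x$. By Theorem \ref{main}, $j\in\cT$ if $n$ is large. By Lemma \ref{hidden} with $k=0$, the probability that \eqref{crit} holds somewhere on $\cT$, for some pair and some $m\leq\log^2(2n)$, is at most $Cn^{-2/5}\log^2n$. This is summable in $r$, and the Borel-Cantelli lemma concludes.

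\vip
(ii) By (i), all but finitely many of the episodes selecting $(x,b)$ use $\pi^{x,b}$. By the strong law, $\bQ_k(x,b)\to V_{\pi^{x,b}}(x)$, and the ratio of $N_k(x,b)$ to the number of selections tends to $w_{\pi^{x,b}}(x)$. In particular, $N_{k+1}(x,b)\sim N_k(x,b)$.

At the last selection of $(x,b)$ before $k$, its bonus is at least $\Delta(x,b)-o(1)$, by \eqref{lim}. At the last time before $k$ where $\pi^*$ is used, which is $k-O(\log k)$, its bonus is at most $\Delta(x,b)+o(1)$. Since $\log N_k(x)\sim\log k$, these two bounds give $N_k(x,b)/\log k\to c^2/\Delta(x,b)^2$. The last claim follows by summing the numbers of selections.

\vip
(iii) The values of $\Gamma_j(x)-V^*(x)\chi_j(x)$ in the successive episodes using $\pi^*$ are i.i.d., centered, with exponential moments. By Theorem \ref{main}, the quantity $N_k(x,\pi^*(x))(\bQ_k(x,\pi^*(x))-V^*(x))$ differs from the sum of the first $k$ of them by $O(\log^2k)$ a.s. Moreover, $N_k(x,\pi^*(x))/k\to w_{\pi^*}(x)$. It remains to apply the law of the iterated logarithm and the central limit theorem.
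\end{proof}

\section{Counter-example}\label{counterex}

\begin{proof}[Proof of Proposition \ref{ptb}]
By scaling the rewards, we may assume that $c=1$. Let $K$ be a large constant. There are three states $x,y,z$ with actions $0$ and $1$, in this order, and a terminal state $\triangle$. We take $\gamma=1$, $\mu_0=(\delta_x+\delta_y)/2$ and the following transitions. Only the transitions to $\triangle$ are rewarded.
\begin{center}
\begin{tabular}{c|l|l}
&action $0$&action $1$\\\hline
$x$&to $\triangle$, reward $0$&to $\triangle$ with probability $1/100$, reward $-20K$; else to $z$\\
$y$&to $\triangle$, reward $K$&to $z$\\
$z$&to $x$&to $\triangle$ with probability $1/100$, reward $-K$; else to $y$
\end{tabular}
\end{center}
The episodes are finite. The policy using $(x,1),(z,1),(y,0)$ shows that $V^*(x)\geq(0.99\times0.98-0.2)K>0$. On the other hand, $V_\pi(x)\leq0$ unless $\pi(x)=\pi(z)=1$. We show that with positive probability, $(x,1)$ and $(z,1)$ are never selected together. The idea is that $(z,1)$ only gets selected just after a play of $(x,1)$. It is then tried through $(y,1)$, where it looks poor.

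\vip
{\it Step 1.} We work on the following event, which has positive probability by the law of large numbers.

\noindent$\bullet$ The first four episodes start at $x,x,y,y$, and the second one goes directly to $\triangle$.

\noindent$\bullet$ For all $k\geq4$, each of $x,y$ is the starting state of at least $k/4$ of the first $k$ episodes.

\noindent$\bullet$ For all $m\geq2$, at least $m/2$ of the first $m$ episodes playing $(x,1)$ visit $z$.

At time $4$, every pair has been played except $(z,1)$, which is selected. As long as $(x,1)$ and $(z,1)$ are not selected together, the returns of $(x,0)$, $(x,1)$, $(y,0)$, $(z,1)$ are $0$, $-20K$, $K$, $-K$. The return of $(z,0)$ is $-20K$ if $(x,1)$ is played in the same episode, and $0$ otherwise. The return of $(y,1)$ is that of $z$.

\vip
{\it Step 2.} At time $k\geq4$, write $m=N_k(x,1)$, $n=N_k(y,1)$ and $\bQ_k(y,1)=K-Kg/n$. Each play of $(y,1)$ adds $1$, $2$ or $21$ to $g$. Set $T_x=400K^2m$ and $T_y=K^2g^2/n$. For $u\in\{x,y\}$, the pair $(u,1)$ is selected if and only if
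$$
\sqrt{\log N_k(u)}\,\Big(1-\sqrt{N_k(u,1)/N_k(u,0)}\Big)>\sqrt{T_u}.
$$
This requires $\log k>T_u$, whence $N_k(u,1)\leq1+K^{-2}\log k$ at all times. Conversely, for $K$ large, it holds as soon as $\log k\geq T_u+2$, because $N_k(u)\geq k/4$ and $T_u\geq K^2$. Finally, each interval $[k,8k)$ contains an episode starting at $u$. Thus
\begin{equation}\label{next}
\hbox{the first play $j\geq k$ of $(u,1)$ satisfies $T_u<\log j\leq\max\{T_u,\log k\}+5$.}
\end{equation}

{\it Step 3.} Cut $[4,\infty)$ into \emph{cycles}, each ending with a play of $(x,1)$, so that $N_k(x,1)=m$ during the $m$-th cycle. We prove by induction that each cycle, starting at time $k_0$, satisfies:

\noindent(a) at time $k_0$, $T_x\geq\log k_0+399K^2$ and $T_y\leq\log k_0+147K^2$;

\noindent(b) $(x,1)$ and $(z,1)$ are never selected together, and $(z,0)$ receives at least $40$ null returns.

\noindent Point (a) is clear for the first cycle. Assume (a) for the $m$-th cycle and (a), (b) for the previous ones.

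\vip
We first study $z$. Write $l=N_k(z,1)$, $h=N_k(z,0)$, $N=l+h$ and $\bQ_k(z,0)=-Kq$. By (b), $q\leq1/2$. By \eqref{next}, $\log k\leq T_x+5$ during the cycle, so that $N\leq m+n\leq403m$. By Step 1, this gives $q\geq1/50$ if $m\geq2$. When $l\geq1$, the pair $(z,1)$ is selected if and only if
$$
F:=K(1-q)-\sqrt{\log N}\,(l^{-1/2}-h^{-1/2})<0.
$$
This requires $\log N>K^2l/4$. For $K$ large, it thus implies that $m\geq2$, $N\geq e^{K^2/4}$, $l\leq\log N$ and $h\geq N/2$. In particular, $(z,1)$ is abandoned after its first play.

In this range, a play of $(z,0)$ increases $\sqrt{\log N}(l^{-1/2}-h^{-1/2})$ by at most $1/h$. A null return increases $K(1-q)$ by $Kq/(h+1)>1/h$, so it cannot make $F$ negative. Hence $F$ can only become negative at the end of a cycle, and then $F\geq-(20K+1)/h$. One play of $(z,1)$ then increases $F$ by at least
$$
\sqrt{\log N}\big(l^{-1/2}-(l+1)^{-1/2}\big)-\frac1N\geq\frac1{6\log N}-\frac1N,
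$$
which makes $F$ positive again for $K$ large. In all cases, $(z,0)$ is selected from just after the first visit of $z$ in the cycle until the end of the cycle.

\vip
Next, $(x,1)$ is not selected while $\log k\leq\log k_0+399K^2$. Since $(g+\delta)^2/(n+1)\leq g^2/n+\delta^2$, a play $j$ of $(y,1)$ that does not end the cycle leaves $T_y\leq\log j+4K^2$. By \eqref{next}, $(y,1)$ is played $41$ times before $\log k$ exceeds
$$
\log k_0+147K^2+5+40(4K^2+5)<\log k_0+399K^2.
$$
Each of these plays visits $z$. Together with the previous paragraph, this proves (b).

\vip
The cycle ends at an episode $j$ with $\log j\leq T_x+5$, and $T_x$ then increases by $400K^2$. This gives the first half of (a) for the next cycle. If episode $j$ does not play $(y,1)$, then $T_y\leq\log j+4K^2$. If it does, then just before it, $T_y<\log j$, $n\geq40m$ and $g\leq2n+21(m-1)\leq3n$. Thus $T_y$ increases by at most
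$$
K^2\Big(\frac{42g}n+\frac{441}{n+1}\Big)\leq147K^2.
$$
This gives the second half of (a) and completes the induction.
\end{proof}

\appendix
\section{Quick proofs of classical facts}\label{app}

\begin{proof}[Proof of Lemma \ref{known}]
Set $u=V_{\pi'}-V_\pi$ and $f(x)=A_\pi(x,\pi'(x))$. The Markov property gives $u=f+\gamma P_{\pi'}u$. Moreover, $\gamma^tP_{\pi'}^tu\to0$, since $\gamma<1$ or the episodes are finite. Hence $u=\sum_{t\geq0}\gamma^tP_{\pi'}^tf$. By Assumption \ref{ties}, $f(x)=0$ exactly when $\pi'(x)=\pi(x)$. Points (i) and (ii) follow.

By (ii), a policy maximizing $\sum_xV_\pi(x)$ has no good pair. By (i), such a policy is optimal and unique. If $u=0$, then $f=0$ and $\pi=\pi'$. This proves (iii).

In (iv), $u=\gamma P_{\pi'}u$ outside $F$. Thus $u(x)=\E_{x,\pi'}[\gamma^Tu(X_T)\indiq_{\{T<\infty\}}]\geq0$, where $T$ is the hitting time of $F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{epi}]
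(i) Given the states, the rewards are independent, with uniformly bounded exponential moments. For the first visit version with $\gamma<1$, the exponential bound follows from Jensen's inequality with the weights $(1-\gamma)\gamma^s$. In the other cases, $Y_k\leq C(1+\sum_{t<T}(1+|R_{t+1}|))$, where the hitting time $T$ of $\triangle$ has geometric tails, and the bound follows for $\theta$ small. We have $w_\pi(x)\geq\mu_0(x)>0$. The event $\{t\in T_k(x)\}$ depends only on $X_0,\dots,X_t$, so the last identity follows from the Markov property at each time $t$.

\vip
(ii) and (iii) Condition on the sequence of states. Let $x_1,\dots,x_m$ be the visited states of $\cD$, in the order of their first visits. Let $\rho_i$ be the reward following the first visit to $x_i$, and condition also on all the other rewards. In both versions, $\Gamma_k(x_i)$ equals $\rho_i$ plus an affine function of $\rho_{i+1},\dots,\rho_m$. This map is triangular with Jacobian $1$, and the $\rho_i$ are independent with bounded densities. This gives (ii).

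Choosing successively $\rho_m,\dots,\rho_1$ in suitable half-lines, we see from Assumption \ref{noise} that the inequalities in (iii) have positive conditional probability. Since $x$ is visited with positive probability and there are finitely many triples $(\pi,x,s)$, (iii) follows.
\end{proof}

\end{document}
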